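# Transverse field and bond chaos in dilute anisotropic dipolar systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fate of spin-glass order in dilute $\mathrm{LiHo_xY_{1-x}F_4}$ under a transverse field is studied in the low energy Ising description, with the full dipolar kernel and with the ion positions as the only disorder. We prove that a reduced field $\epsilon$ is at least as destructive as displacing a fraction of order $\epsilon^2/\max(x,\epsilon)$ of the ions. The proof uses neither the droplet picture nor independence of fields and bonds. If the zero-field state is chaotic with any exponent $\zeta>0$, then for $x\le\epsilon\ll1$ it is lost beyond a length of order $\epsilon^{-1/2\zeta}$. For the accepted value of $\zeta$ this is parametrically shorter than the usual Imry-Ma length.

## 1. Introduction

The compound $\mathrm{LiHo_xY_{1-x}F_4}$ is the standard testing ground for a spin glass (SG) in a transverse field $H_\perp$ [1]. At low fields its hyperfine interactions block tunnelling [2], while the off-diagonal dipolar terms convert $H_\perp$ into a random longitudinal field [3–5]. Its reduced strength is $\epsilon\propto\mu_BH_\perp/\Omega_0$, where $\Omega_0$ is the anisotropy gap. Schechter, Stamp and Laflorencie [3,4] applied the Imry-Ma argument [6] within the droplet picture [7]. They concluded that the SG order is lost beyond

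$$\xi\approx\epsilon^{-1/(3/2-\theta)},\tag{1}$$

with $\theta$ the stiffness exponent. Schechter and Stamp [8] later observed that at strong dilution rare ferromagnetic pairs dominate the random field. In units of the mean ion spacing, their two regimes combine into

$$\xi\approx t_H^{-1/(3-2\theta)},\qquad t_H=\frac{\epsilon^2}{v},\qquad v=\max(x,\epsilon).\tag{2}$$

Both formulas are scaling estimates, and they leave several questions open: (i) whether the fields may be summed as independent variables over droplets, although the same ion positions determine both; (ii) whether a zero-field wall energy may be used once the field has rearranged the smaller scales; (iii) whether the instability survives if the droplet picture fails; and (iv) which exponent is correct. The rigorous work closest to these questions assumes independent random fields [9] or a gauge symmetry of the bonds [10,11]. The dipolar system has neither.

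In this paper we prove an inequality between the response to $H_\perp$ and bond chaos [12] at zero field. In the dilute limit it removes the assumptions in (i)–(iii), so that the only input needed for the instability is chaos at $H_\perp=0$. It also bounds the exponent in (iv). We take the role of close pairs from Ref. [8], and the strategy of bounding free energy fluctuations in two ways from Ref. [9]. The new steps are (a) a way to bias the pair fields toward the zero-field state, even though that state depends on the pairs, and (b) a proof that chaos hides this bias from the free energy.

## 2. Effective Hamiltonian

We neglect tunnelling and keep the leading order in $1/\Omega_0$, as in the low field analysis of Refs. [3,4,13]. The Hamiltonian is then

$$H_\epsilon=-\sum_{i<l}V(\mathbf r_i-\mathbf r_l)\sigma_i\sigma_l-\epsilon\sum_{i\ne l}W(\mathbf r_i-\mathbf r_l)\sigma_i,\qquad V=\partial_z^2\frac1{|\mathbf r|},\quad W=\partial_x\partial_z\frac1{|\mathbf r|},\tag{3}$$

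with $\sigma_i=\pm1$. For the spin-1 model of Ref. [4], $\epsilon=\mu_BH_\perp/\Omega_0$. All our statements concern (3).

The Ho sites are periodic under a tetragonal lattice $\mathbb T$, and each is occupied independently with probability $x$. We choose units with one ion per unit volume on average, so the lattice spacing is of order $x^{1/3}$. The inverse temperature $\beta$ is arbitrary but fixed in these units. This is the scale on which the SG transition is found numerically [14].

Fix $b\in(0,1/4]$. Divide space into congruent *cells*, each a cubic array of unit cells with volume as close as possible to $b^3$. The *core* of a cell is the concentric box scaled by $1-b$. A cell is *lone* if it holds exactly one ion and that ion is in the core. Lone ions make up a fraction $1-O(b)$ of all ions, and we measure overlaps on them.

A *window* is a cubic array of $n$ cells, of volume $N=L^3$. The sample is any finite disjoint union of such windows, with free boundaries. It may be arbitrarily large.

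Choose a window at random and two distinct cells $c,c'$ at random in it. Let $[\cdots]$ denote the average over this choice and over the disorder, conditional on both cells being lone. Define

$$q_H=\big[\langle\sigma_c\sigma_{c'}\rangle_0\,\langle\sigma_c\sigma_{c'}\rangle_\epsilon\big],\qquad q_D(t)=\big[\langle\sigma_c\sigma_{c'}\rangle_0\,\langle\sigma_c\sigma_{c'}\rangle_0^{(t)}\big].\tag{4}$$

The superscript $(t)$ means that each lone ion of the chosen window has been moved, independently with probability $t$, to a uniformly random site of its core. Up to $O(1/N)$, the quantities (4) are mean square overlaps in the window. Note that $q_D$ is a zero-field quantity.

Let $n_c$ be the number of ions in cell $c$, and put

$$G_c=1+\sum_{c'\ne c}n_{c'}|c-c'|^{-4}.\tag{5}$$

Every moment of $G_c$ is bounded, uniformly in $x$ and in the sample. Near the core of $c$, any derivative of the fields produced by the other cells is at most $CG_c$, for every spin configuration.

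## 3. Correlation length

Our main result is the following.

**Theorem.** *Fix $\beta$, $b$, an integer $k\ge1$, and $\kappa>0$. There is $\delta>0$ such that the following holds for every sample. Suppose that*

$$\epsilon\ge x^{3/2},\qquad v\le\delta,\qquad \frac1{\delta\,t_H}\le N\le v^{-k}.\tag{6}$$

*If $q_D(t)\le\delta$ for some $t\le\delta\,t_H$, then $q_H\le\kappa$.*

The theorem makes no assumption about the low temperature phase. An order that survives the field must also withstand the displacement of a fraction $\delta t_H$ of the ions, as one expects of a ferromagnet.

A SG is expected not to withstand it. We call the zero-field system *chaotic with exponent* $\zeta\in(0,3/2]$ if $q_D(t)\to0$ as $tL^{2\zeta}\to\infty$, uniformly in small $x$ and in the sample. This is the Bray-Moore law [12], with $t$ playing the role of the variance of the bond perturbation. We do not prove it for the dipolar system.

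**Corollary.** *Suppose that the zero-field system is chaotic with exponent $\zeta$. For every $\kappa>0$, all sufficiently small $v$ and all $\epsilon\ge x^{3/2}$, the overlap $q_H$ falls below $\kappa$ at a length*

$$\xi\le C_\kappa\left(\frac{\max(x,\epsilon)}{\epsilon^2}\right)^{1/2\zeta}.\tag{7}$$

*The mean square overlap of any union of such windows is at most $\kappa+O(\xi^{-3})$. In particular, the overlap with the zero-field state in the thermodynamic limit tends to zero as $v\to0$ in this range.*

To see this, take $k>3/\zeta$, $t=\delta t_H$ and $L=C_\kappa t_H^{-1/2\zeta}$ with $C_\kappa$ large. Then $q_D(t)\le\delta$, and (6) holds because $t_H\ge v^2$. The overlap of a union of windows is the average of their overlaps, so its mean square cannot be larger than theirs.

There is also a simple bound in the other direction. Let $x\le\epsilon$, and let the sample be a single window. With probability at least $1-C\epsilon N$, no two ions are closer than $\epsilon^{1/3}$. The sum of $\epsilon|W|$ over the more distant pairs has mean at most $C\epsilon N\ln(N/\epsilon)$, and it bounds $|H_\epsilon-H_0|$. Hence

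$$|q_H(\epsilon)-q_H(0)|\le C\epsilon N\ln(N/\epsilon).\tag{8}$$

Thus for $x\le\epsilon\ll1$, an ordered and chaotic sample loses its state at a size $\xi\sim\epsilon^{-\nu}$ with

$$1/3\le\nu\le1/(2\zeta).\tag{9}$$

The values $\zeta\approx1.1$ and $\theta\approx0.2$ of the short range Ising SG [15] give $0.33\le\nu\le0.45$. This interval contains the exponent $0.39$ of (2) and excludes the exponent $0.77$ of (1).

The exclusion does not depend on the precise numbers. In the droplet picture $\zeta=d_s/2-\theta$, with wall dimension $d_s\ge2$. Therefore $2\zeta>3/2-\theta$ whenever $\theta<1/2$, and (1) cannot then hold uniformly in the dilution.

The next three sections prove the theorem.

## 4. Free energy fluctuations

We first isolate the mechanism. Suppose the state in the field overlaps with a zero-field configuration $\tau$. Biasing the random fields slightly toward $\tau$ then changes the free energy by much more than its standard deviation. However, the free energy is insensitive to displacing a few ions. If such displacements scramble $\tau$, the free energy cannot detect the bias.

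Let $j_1,\dots,j_M$ be uniform on a finite set $J$, and let $\eta=(\eta_c)$ be further random variables, all independent. Write $\omega=(j,\eta)$. Let $\omega^t$ be obtained by redrawing each $\eta_c$ with probability $t$.

Let $s:J\to\{\pm1\}$ have mean zero, and write $s_a=s(j_a)$. Let $h:J\to[-\gamma,\gamma]$ have mean $\bar h$, and let $sh$ have mean $g\gamma>0$.

On a finite set of spin configurations, closed under spin reversal and with marked spins $\sigma_1,\dots,\sigma_M$, consider two probability laws. The first is $\nu_\omega(\sigma)=e^{\mathcal E(\sigma,\omega)-F(\omega)}$. The second, $\mu_\omega$, is positive and invariant under spin reversal. We assume that $\alpha,\gamma\le1/6$ and that:

**(A)** Replacing $j_a$ by $j_a'$ changes $\mathcal E$ by $[h(j_a')-h(j_a)]\sigma_a$, to within $\alpha\gamma$. It changes $\ln\mu_\omega(\tau)$ by at most $\alpha$.

**(B)** Replacing $\eta_c$ changes $\mathcal E$ by at most $k_c$. We put $\Gamma=\sum_ck_c^2$.

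**(C)** If $\psi$ is either $\mu_{(j,\eta)}(\tau)$ or $\mu_{(j,\eta)}(\tau)\mu_{(j,\eta')}(\tau')$, then $\big|\sum_{j_a}s_a\psi\big|\le M^{-2}\sum_{j_a}\psi$ for every $a$ and all values of the other variables.

Given the disorder, draw independently $\sigma$ from $\nu_\omega$, $\tau$ from $\mu_\omega$ and $\tau'$ from $\mu_{\omega^t}$. Put $Q=M^{-1}\sum_a\sigma_a\tau_a$ and $R=M^{-1}\sum_a\tau_a\tau_a'$.

**Lemma 1.** *For $1\le\lambda\le\sqrt M/2$, with an absolute constant $C$,*

$$g\,\mathbb E|Q|\le C\Big[\alpha+\gamma+\frac1\lambda+\frac1{\gamma\sqrt M}\Big]+Ce^{\lambda^2/2}\Big[\Big(\frac{t\Gamma}{\gamma^2M}\Big)^{1/2}+\Big(\mathbb E|R|+\frac1M\Big)^{1/2}\Big].\tag{10}$$

*Proof.* Apply (C) to one variable at a time. For any set $D$ of indices and any $|u_a|\le1$, this gives

$$\mathbb E_{j_D}\Big[\psi\prod_{a\in D}(1+u_as_a)\Big]=Z\;\mathbb E_{j_D}\psi,\qquad (1-M^{-2})^M\le Z\le(1+M^{-2})^M.\tag{11}$$

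*The bias.* Put $p=\lambda/\sqrt M$, and include each index in $D$ independently with probability $p$. Form $\omega'$ from $\omega$ by redrawing $j_D$ with weight proportional to

$$\mu_{\omega'}(\tau)\prod_{a\in D}\big(1+\tau_as(j_a')\big).$$

By (11), given $D$, the pair $(\omega',\tau)$ has density at most $2\mu_{\omega'}(\tau)\prod_{a\in D}(1+\tau_as(j'_a))$ relative to the unbiased disorder law. Averaging over $D$ and summing over $\tau$, the density of $\omega'$ is at most $2\mathcal L(\omega')$, where

$$\mathcal L(\omega)=\sum_\tau\mu_\omega(\tau)\prod_a(1+p\tau_as_a).\tag{12}$$

*Lower bound on the gain.* Let $Y=\mathcal E(\sigma,\omega')-\mathcal E(\sigma,\omega)$. Then $F(\omega')-F(\omega)=\ln\nu_\omega(e^Y)$. Jensen's inequality gives $\ln\nu_\omega(1+e^Y)\ge\nu_\omega(Y_+)$, and so

$$\mathbb E\,[F(\omega')-F(\omega)]_+\ge\mathbb EY_+-\ln2.\tag{13}$$

For $a\in D$, condition on everything except $j_a'$. By (A), the law of $j'_a$ is within a factor $e^{\pm\alpha}$ of $(1+\tau_as)/|J|$. The mean of $h(j_a')$ is therefore $\bar h+g\gamma\tau_a$, to within $2\alpha\gamma$. It follows that

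$$\mathbb E[Y\mid\omega,\sigma,\tau]\ge p\,(g\gamma MQ-S-3\alpha\gamma M),\qquad S=\sum_a[h(j_a)-\bar h]\sigma_a.$$

Changing $j_a$ changes each of $\mathcal E$ and $F$ by at most $3\gamma$. Given $\sigma$, $\eta$ and $j_1,\dots,j_{a-1}$, the law of $j_a$ is thus within a factor $e^{\pm6\gamma}$ of uniform. The $a$-th term of $S$ then has conditional mean at most $12\gamma^2$ in magnitude and conditional variance at most $\gamma^2$. Hence $\mathbb E|S|\le12\gamma^2M+\gamma\sqrt M$.

Reversal symmetry of $\mu_\omega$ gives $\mathbb EQ_+=\mathbb E|Q|/2$. Therefore

$$\mathbb EY_+\ge p\Big[\tfrac12g\gamma M\,\mathbb E|Q|-(12\gamma+3\alpha)\gamma M-\gamma\sqrt M\Big].\tag{14}$$

*Upper bound on the gain.* Put $\Phi=|F-\mathbb E_jF|$, and let $\|\cdot\|$ be the $L^2$ norm over the disorder. The Efron-Stein inequality [16] gives $\|\Phi\|\le2\gamma\sqrt M$. Since $\omega$ and $\omega'$ share $\eta$,

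$$\mathbb E\,[F(\omega')-F(\omega)]_+\le\mathbb E\Phi(\omega')+\mathbb E\Phi(\omega)\le3\|\Phi\|+2\,\mathbb E[\Phi(\mathcal L-1)].\tag{15}$$

Let $P$ average over the redrawing $\omega\to\omega^u$, where $(1-u)^2=1-t$. The operator $P$ is self-adjoint, and $P^2$ corresponds to $\omega\to\omega^t$.

Changing $\eta_c$ changes $\Phi$ by at most $2k_c$. In the orthogonal decomposition of Ref. [16], $P$ multiplies a component depending on $m$ of the variables $\eta_c$ by $(1-u)^m\ge1-tm$. This gives $\|\Phi-P\Phi\|^2\le4t\Gamma$, and hence

$$\mathbb E[\Phi(\mathcal L-1)]\le2\sqrt{t\Gamma}\,\|\mathcal L-1\|+\|\Phi\|\,\|P(\mathcal L-1)\|.\tag{16}$$

Now write

$$(1+p\tau_as_a)(1+p\tau_a's_a)=(1+p^2\tau_a\tau_a')(1+u_as_a),\qquad |u_a|\le1.$$

By (11), $\mathbb E\mathcal L=1+O(1/M)$ and

$$\|P\mathcal L\|^2=\mathbb E\,\mathcal L(\omega)\mathcal L(\omega^t)\le(1+C/M)\,\mathbb Ee^{\lambda^2R}.$$

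Consequently $\|P(\mathcal L-1)\|^2\le C\lambda^2e^{\lambda^2}(\mathbb E|R|+1/M)$. The case $t=0$ gives $\|\mathcal L-1\|^2\le C\lambda^2e^{\lambda^2}$. Combining (13)–(16) and dividing by $\lambda\gamma\sqrt M/2$ proves (10). ∎

## 5. Close pairs

We now find the variables $j_a$ in the dipolar system. Two ions at a small separation $\mathbf e$, with $V(\mathbf e)>0$, lock parallel and feel the internal field $2\epsilon W(\mathbf e)$. This field is singular in $\mathbf e$, whereas the couplings of the pair to all other ions are smooth in $\mathbf e$. A finite difference of high order therefore suppresses the couplings and retains the field.

Take $K=8k+4$ and $J=\{0,\dots,2^K-1\}$. Let $s(j)$ be the Prouhet-Thue-Morse signs [17], defined by

$$\sum_{j\in J}s(j)z^j=\prod_{i=0}^{K-1}(1-z^{2^i}).$$

The right side vanishes to order $K$ at $z=1$, so $\sum_js(j)j^m=0$ for all $m<K$. On the other hand,

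$$g\equiv2^{-K}\sum_j\frac{s(j)}{(j+1)^3}=2^{-K-1}\int_0^\infty y^2e^{-y}\prod_{i=0}^{K-1}(1-e^{-2^iy})\,dy>0.\tag{17}$$

Fix a lattice direction along which both $V$ and $W$ are positive, for example a direction in the $xz$ plane tilted slightly from $z$ toward $x$. Given a large constant $A$, choose $\mathbf f\in2\mathbb T$ in this direction, with length $r$ satisfying $Av\le r^3\le8Av$. Let $\alpha$ and $d$ be small constants, with $d\ll b^2$.

We call a cell a *triplet* if it holds exactly three ions, located at

$$\mathbf y\pm\mathbf e/2\quad\text{and}\quad\mathbf y+\mathbf u,\qquad\text{where}\quad\mathbf e=(j+1)\mathbf f+\mathbf w.\tag{18}$$

Here:

- $\mathbf y$ is a site of the core, and $j\in J$;
- $\mathbf w\in2\mathbb T$ and $|\mathbf w|\le\alpha r/C_0$, with $C_0$ a large fixed constant;
- $\mathbf u\in\mathbb T$, with $d\le|\mathbf u|\le2d$ and $|u_z|\le|\mathbf u|/2$.

The third ion couples antiferromagnetically to the pair. Its role, in Section 6, is to give the triplet the net moment of a single ion. The marked spin of a triplet is that of the ion at $\mathbf y+\mathbf e/2$.

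For small $v$ the representation (18) is unique. Conditional on a cell being a triplet, $\mathbf y,j,\mathbf w,\mathbf u$ are therefore independent and uniform. Counting their values shows that the probability $\rho$ of a triplet is of order $v$. Set

$$\gamma=2\beta\epsilon W(\mathbf f),\qquad h(j)=\gamma(j+1)^{-3}.$$

Then $\gamma$ is of order $\beta\epsilon/(Av)$, so it is small for large $A$. By (6), it is also at least a constant times $v^{1/2}$.

In the rest of this section, constants may depend on $\beta,b,k,\alpha,A,d$. The symbol $o(1)$ refers to $\delta\to0$ with these parameters and $\lambda$ fixed.

Fix a window. Condition on the ions outside it, on which of its cells are lone or triplets, on the contents of its remaining cells, and on $\mathbf y,\mathbf w,\mathbf u$ for each triplet. What remains random is the set of labels $j_a$ of the $M$ triplets and the positions $\eta_c$ of the lone ions. These are independent and uniform.

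By (6), $\rho n\ge1/(C\delta)$ and $n\le Cv^{-k}$. Chebyshev's inequality and the moment bounds on (5) show that, with probability $1-o(1)$,

$$M\ge\rho n/2,\qquad G_c\le v^{-1/12}\ \text{ for every cell of the window}.\tag{19}$$

This event is determined by the conditioning, and we work on it.

*Locking.* For every configuration of the other spins, the fields on the two ions of a pair differ by at most $CrG_c\le Cv^{1/4}$. Their mutual coupling is at least $1/(Cv)$. Comparing the two antiparallel states with the two parallel ones, the probability that they are antiparallel is at most $Ce^{-1/(Cv)}$.

Since $M\le Cv^{-k}$, conditioning all pairs of the window to be parallel changes each Gibbs measure by $o(1)$. Let $\nu_\omega$ and $\mu_\omega$ be the conditioned measures at fields $\epsilon$ and $0$. We drop the constants $\beta V(\mathbf e_a)$ from their exponents.

*Condition (A).* The internal field of pair $a$ contributes $2\beta\epsilon W(\mathbf e_a)\sigma_a$ to $\mathcal E$. For large $C_0$, this equals $h(j_a)\sigma_a$ to within $\alpha\gamma/4$.

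All other terms involving the pair are even in $\mathbf e_a$. They therefore vary by at most $Cr^2G_c\le Cv^{7/12}$, which is below $\alpha\gamma/2$ for small $v$. Twice this last estimate also bounds the change of $\ln\mu_\omega$.

*Condition (B).* By (5) we may take $k_c=CG_c$. The average of $\Gamma$ is then at most $Cn$.

*Condition (C).* Treat $j_a$ as a real variable. For $1\le m\le K$, the $m$-th derivative of the zero-field exponent is at most $Cr^mG_c\le Cv^{m/4}$, uniformly in the spins. Derivatives of the logarithm of the partition function are cumulants of these derivatives, and obey the same bounds.

It follows that $|\psi^{(K)}|\le Cv^{K/4}\psi$, and that $\psi$ varies by a bounded factor over the range of $j_a$. The signs $s(j)$ annihilate the Taylor polynomial of degree $K-1$. Hence

$$\Big|\sum_{j_a}s_a\psi\Big|\le Cv^{2k+1}\sum_{j_a}\psi\le M^{-2}\sum_{j_a}\psi.$$

Lemma 1 now applies, and we average (10) over the conditioning and the window. By (6) and (19), $\gamma^2M\ge t_HN/C\ge1/(C\delta)$. The mean of $t\Gamma/(\gamma^2M)$ on the event (19) is at most $Ct/t_H\le C\delta$.

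Let $\hat q_H$ and $\hat q_D$ be defined as in (4), but with $c,c'$ conditioned to be triplets. Since $M/(\rho n)\to1$ in mean square, $\mathbb EQ^2=\hat q_H+o(1)$ and $\mathbb ER^2=\hat q_D+o(1)$. Using $Q^2\le|Q|$, we obtain

$$g\,\hat q_H\le C_*\Big(\alpha+\gamma+\frac1\lambda\Big)+C_*e^{\lambda^2/2}(\hat q_D)_+^{1/4}+o(1),\tag{20}$$

where $C_*$ is an absolute constant.

## 6. Lone ions

It remains to show that the rare triplets measure the same overlaps as lone ions. This needs care, because the dipolar field is not bounded uniformly in the sample size.

**Lemma 2.** *For each $\vartheta>0$ there are $d_0,\gamma_0>0$, depending only on $\vartheta,\beta,b$, with the following property. If $d\le d_0$ and $v$ is small enough, then $|\hat q_D-q_D|\le\vartheta+4t$. If also $\gamma\le\gamma_0$, then $|\hat q_H-q_H|\le\vartheta$.*

*Proof.* Constants now depend only on $\beta$ and $b$. Use the same outside ions and the same points $\mathbf y,\mathbf y'$ for the lone cells and the triplets. Let $\nu$ be the Gibbs measure of the sample with $c$ and $c'$ emptied. Summing over the remaining ions, put

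$$B=\sum_i[V(\mathbf y-\mathbf r_i)\sigma_i+\epsilon W(\mathbf y-\mathbf r_i)],\qquad X=\sum_iW(\mathbf y-\mathbf r_i)\sigma_i,\qquad\phi=e^{\beta(|B|+\epsilon X)}.$$

Define $B',X',\phi'$ likewise at $\mathbf y'$. Set

$$\Theta=|B|+|X|+|B'|+|X'|,\qquad U=(1+\phi^4)(1+\phi'^4),\qquad G=G_c+G_{c'}.$$

We first show that

$$\mathbb E\,\nu(\Theta)\le C,\qquad\mathbb E\ln\nu(U)\le C.\tag{21}$$

The kernels $V$ and $W$ have bounded Fourier multipliers and are harmonic away from the origin. Their values between distinct cell centres thus equal their averages between small disjoint balls around those centres. By Plancherel's theorem, the matrices $V(c-c')$ and $W(c-c')$ are bounded on $\ell^2$.

Moving the ions to their cell centres changes the fields at $c$ by $O(G_c)$. Hence, for every spin configuration, the squared fields from other cells sum over the sample to at most $C\sum_c(n_c^2+G_c^2)$. Their mean square at a random cell is therefore bounded.

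For $m,m'\in\{0,4\}$, condition $c$ and $c'$ to contain exactly $m$ and $m'$ ions, lying in the cores at mutual distances at least $b/10$. This event has probability bounded below. The resulting Gibbs law $\nu_{mm'}$ of the outside spins therefore satisfies $\mathbb E\,\nu_{mm'}(\Theta)\le C$. Taking $m=m'=0$ gives the first bound in (21).

Summing over the spins inside the two cells gives

$$\frac{d\nu_{mm'}}{d\nu}=\frac{\phi^m\phi'^{m'}e^{O(G)}}{\nu(\phi^m\phi'^{m'})}.$$

Jensen's inequality then yields $\ln\nu(\phi^m\phi'^{m'})\le CG+4\beta\,\nu_{mm'}(\Theta)$. This proves the second bound.

Now compare the two contents of the cells. Two lone ions with spins $\sigma,\sigma'$ multiply $\nu$ by

$$\Psi=\exp\beta\big[\sigma B+\sigma'B'+\epsilon(X+X')+V(\mathbf y-\mathbf y')\sigma\sigma'+\epsilon W(\mathbf y-\mathbf y')(\sigma+\sigma')\big].$$

For two triplets, divide all weights by the weight of the internal $V$ bonds in the states $(\sigma,\sigma,-\sigma)$ and $(\sigma',\sigma',-\sigma')$. These states then have weight

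$$\Psi\exp O(dG+\epsilon\Theta+\epsilon d^{-3}+\gamma).\tag{22}$$

The four errors come from the size of the triplets, their extra polarizable ions, the induced fields between the pair and the third ion, and the internal field of the pair. At zero field only the first is present.

Both $\Psi$ and the weights (22) are at most $Ce^{CG}U^{3/4}$. Every other triplet state costs internal energy at least $1/(Cd^3)$, and so has weight at most $Ce^{CG-1/(Cd^3)}U^{3/4}$.

By (21), the quantities $G$, $\nu(\Theta)$ and $\nu(U)$ are all below $\ell_1$ with probability at least $1-C/\ln\ell_1$. On this event, Jensen's inequality gives $\nu(\Psi)\ge e^{-\beta\ell_1}/C$. Hölder's inequality gives

$$\nu\big(U^{3/4};\,\Theta>\ell_2\big)\le\ell_1\,\ell_2^{-1/4}.$$

Choose $\ell_1$ large, then $\ell_2$ large, then $d$ and $\gamma$ small, and finally $v$ small. The region $\Theta>\ell_2$ and the other triplet states then carry arbitrarily little relative weight. On the remainder, (22) is arbitrarily close to $\Psi$ in ratio. The two values of $\langle\sigma_c\sigma_{c'}\rangle$ thus differ in mean by less than $\vartheta/2$.

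Apply this to each factor in (4). In the displaced sample the outside ions have the same law as before, and the ions in $c,c'$ stay in place with probability at least $1-2t$. This proves the lemma. ∎

*Proof of the theorem.* The value of $k$ fixes $K$ and $g$. We choose the other constants in the following order.

1. Choose $\lambda,\alpha,A$ so that the first term on the right of (20) is below $g\kappa/4$, and so that $\gamma$ is below the $\gamma_0$ of Lemma 2 for tolerance $\kappa/4$.
2. Choose $\vartheta\le\kappa/4$ with $C_*e^{\lambda^2/2}(2\vartheta)^{1/4}\le g\kappa/4$.
3. Choose $d$ below the $d_0$ of Lemma 2 for both tolerances.
4. Choose $\delta$ small.

The hypothesis $q_D(t)\le\delta$ then gives $\hat q_D\le2\vartheta$. Equation (20) gives $\hat q_H\le3\kappa/4$, and Lemma 2 gives $q_H\le\kappa$. ∎

## 7. Conclusion

For the dilute Hamiltonian (3), the first three questions of the introduction are resolved by the theorem. The instability needs no independence of fields and bonds, no estimate of wall energies in the field, and no droplets. It follows from power-law bond chaos at zero field alone, and the comparison with bond chaos is itself unconditional.

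For the fourth question we obtain the interval (9), which rules out (1) at strong dilution for the accepted exponents but does not single out (2). The proof requires $T>0$, small $x$ and $\epsilon\ge x^{3/2}$, so it does not reach $H_\perp\to0$ at fixed $x$. It concerns the loss of the zero-field order, and leaves open whether a different glassy order can form in the field.
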